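# A short proof of the Belolipetsky–Lubotzky theorem on the number of higher rank lattices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $H$ be a connected simple Lie group of real rank at least $2$, with Haar measure $\mu$. Let $L_H(x)$ be the number of conjugacy classes of lattices in $H$ of covolume at most $x$. Logarithms are to base $2$.

**Theorem 1** (Belolipetsky–Lubotzky [BL]). *There are constants $a,b>0$ such that, for all sufficiently large $x$:*

*(i) $L_H(x)\ge x^{a\log x}$;*

*(ii) assuming CSP and MP, $L_H(x)\le x^{b\log x}$.*

Here CSP is finiteness of the congruence kernel and MP is the Margulis–Platonov conjecture, both for the simply connected groups that define the lattices of $H$. A proof of MP has recently been announced [O]; we do not use it.

Theorem 1 disproved a conjecture of [BGLM] and [GLNP]. The only proof I know of is the original one. The later papers [BL2] and [LS] reuse its arguments, and [SG] treats positive characteristic.

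### What is new

We prove Theorem 1 in full, using no result of [BL]. We keep its plan: class field towers and subspace counting for (i), and reduction to maximal lattices for (ii). Each of its four technical steps is replaced by a short argument.

| Step | In [BL] | Here |
|---|---|---|
| Lattices of covolume $C^d$ over fields of degree $d$ | Galois cohomology, case distinctions, Prasad's volume formula | Minkowski's theorems, with one construction for all $H$ (§2.1) |
| A large elementary abelian quotient | Strong approximation, finite groups of Lie type | A trace inequality (§2.2) |
| Few of the resulting lattices are conjugate | Commensurators, adèles, Bruhat–Tits buildings | Property (T) and packing (§2.3) |
| Subgroup growth, uniformly in the field | The Babai–Cameron–Pálfy theorem, subnormal series, chief factors | One commutator (Lemma 6) |

Part (i) thus needs only the Golod–Shafarevich theorem, geometry of numbers, and textbook facts on Lie groups and lattices. Part (ii) starts from the same earlier arithmetic results as [BL]. They are stated in §3.1, and none of them counts non-maximal lattices.

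The method also proves Conjecture 5.1 of [BL] for centre-free simple groups of higher rank (Theorem 9).

### Conventions

The letters $c,C$ denote positive constants that depend only on $(H,\mu)$ and may change from one occurrence to the next. Always $x\ge2$.

As in [BL], we assume that $H$ has trivial centre; §4.1 removes this assumption. So $H=\operatorname{Aut}(\mathfrak h)^\circ$, where $\mathfrak h$ is a real simple Lie algebra of dimension $n$. Complex groups are regarded as real groups.

By Borel ([Bo, §3], [Ra, Ch. XIV]), $\mathfrak h$ has a $\mathbb Q$-form stable under a Cartan involution $\theta$. Let $\mathfrak h=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition and $B$ the Killing form. Orthogonalising and clearing denominators gives a $B$-orthogonal basis $e_1,\dots,e_n\in\mathfrak k\cup\mathfrak p$ with integer structure constants.

Put $|X|^2=-B(X,\theta X)$, and let $\|\cdot\|$ be the operator norm. For $h\in H$ we have $h^{-1}=\theta h^{T}\theta$. Hence $\|h^{-1}\|=\|h\|\ge1$ and $\|h^{-1}-1\|=\|h-1\|$. By the Cartan integration formula, the compact sets $H_R=\{h:\|h\|\le R\}$ satisfy
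$$cR^{c}\le\mu(H_R)\le CR^{C}\qquad(R\ge2).\tag{1}$$

We also use Borel's density theorem [Ra, Ch. V]: a lattice in $H$ has trivial centraliser and acts irreducibly on $\mathfrak h$.

## 2. The lower bound

By Golod and Shafarevich [GS], some real quadratic field has an infinite pro-$2$ extension unramified at all places, including the infinite ones. An infinite pro-$2$ group has open subgroups of every $2$-power index. So for each $d\in\{2,4,8,\dots\}$ there is a totally real field $k\subset\mathbb R$ of degree $d$ and discriminant $D\le C^d$.

Fix such a field, with ring of integers $\mathcal O$. The letter $\sigma$ runs over its $d$ real embeddings, and $\operatorname{Nm}$ is the norm to $\mathbb Q$.

### 2.1. A lattice of covolume at most $C^d$

Minkowski's linear forms theorem gives $0\ne\beta\in\mathcal O$ with $|\beta|\le\sqrt D$ and $|\sigma\beta|<1$ for $\sigma\ne\mathrm{id}$. (Such elements are also used in [BL].) Since $|\operatorname{Nm}\beta|\ge1$, we have $|\beta|>1$. So $\alpha=\beta^2-1$ is positive, its other conjugates are negative, and $|\operatorname{Nm}\alpha|\le D$.

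Following Borel's construction [Bo], put $f_i=e_i$ if $e_i\in\mathfrak k$, and $f_i=\sqrt\alpha\,e_i$ if $e_i\in\mathfrak p$. Define
$$\mathcal L=\bigoplus_i\mathcal O f_i,\qquad \mathfrak g=k\mathcal L\subset\mathfrak h,\qquad \Gamma=\{h\in H:h\mathcal L=\mathcal L\}.$$
Then $\mathcal L$ is a Lie ring, $B(\mathcal L,\mathcal L)\subset\mathcal O$, and $\sigma B$ is negative definite for $\sigma\neq\mathrm{id}$.

**Proposition 2.** *$\Gamma$ is a lattice in $H$ of covolume at most $C^d$.*

*Proof.* Give $\mathfrak g_\sigma=\mathfrak g\otimes_{k,\sigma}\mathbb R$ the Euclidean norm $|\cdot|_\sigma$ defined by $-\sigma B$ if $\sigma\ne\mathrm{id}$, and give $\mathfrak g_{\mathrm{id}}=\mathfrak h$ the norm $|\cdot|$. The structure constants in the orthonormal basis $f_i/|f_i|_\sigma$ agree up to sign with those of $\mathfrak h$ in the basis $e_i/|e_i|$. Therefore
$$|\sigma B(X,Y)|\le|X|_\sigma|Y|_\sigma,\qquad |[X,Y]|_\sigma\le C|X|_\sigma|Y|_\sigma.\tag{2}$$

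In $\prod_\sigma\mathfrak g_\sigma\cong\mathbb R^{nd}$, the module $\mathcal L$ is a $\mathbb Z$-lattice of covolume
$$D^{n/2}\prod_i|\operatorname{Nm}B(f_i,f_i)|^{1/2}\le C^d.$$
The group $\Gamma$ acts isometrically on $\mathfrak g_\sigma$ for $\sigma\ne\mathrm{id}$. So $\Gamma\cap H_R$ maps each $f_i$ into a finite set, and $\Gamma$ is discrete.

*Step 1: short bases.* For $h\in H$, define a norm on $\prod_\sigma\mathfrak g_\sigma$ by
$$\|X\|_h=\max\Big(|hX_{\mathrm{id}}|,\ \max_{\sigma\ne\mathrm{id}}|X_\sigma|_\sigma\Big).$$
Its unit ball is a product of $d$ ellipsoids, each with the volume of the unit ball of $\mathbb R^n$. If $0\ne X\in\mathcal L$, then $B(X,X)$ is a nonzero algebraic integer, so $\|X\|_h\ge1$ by (2) and the $H$-invariance of $B$. By Minkowski's second theorem, the successive minima of $\mathcal L$ therefore satisfy
$$1\le\lambda_1\le\dots\le\lambda_{nd},\qquad \lambda_{(n-1)d+1}^{\,d}\le\lambda_1\cdots\lambda_{nd}\le C_0^d,$$
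with $C_0$ independent of $h$ and $d$. Any $(n-1)d+1$ vectors that are independent over $\mathbb Q$ span $\mathfrak g$ over $k$. Hence $\mathcal L$ contains a $k$-basis of $\mathfrak g$ whose members have $\|\cdot\|_h\le C_0$.

For an ordered $k$-basis $\mathbf X=(X_1,\dots,X_n)$ in $\mathcal L$, put
$$\Omega(\mathbf X)=\{h\in H:\|X_i\|_h\le C_0\text{ for all }i\}.$$
Call $\mathbf X$ *short* if this set is nonempty. We have shown that the sets $\Omega(\mathbf X)$ cover $H$. Also $\Omega(\gamma\mathbf X)=\Omega(\mathbf X)\gamma^{-1}$ for $\gamma\in\Gamma$. So it suffices to bound by $C^d$ both the number of $\Gamma$-orbits of short bases and each $\mu(\Omega(\mathbf X))$.

*Step 2: the number of orbits.* For a short basis, consider the elements
$$b_{ij}=B(X_i,X_j),\qquad t_{ijl}=B([X_i,X_j],X_l),\qquad\delta=\det(b_{ij})\neq0$$
of $\mathcal O$. By (2), all their conjugates are bounded by $C$. There are at most $(2C+1)^d$ such integers, because distinct integers differ by at least $1$ in some embedding. So there are at most $C^d$ possibilities for $(b,t)$.

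In the coordinates given by $\mathbf X$, we have $\mathcal O^n\subset\mathcal L\subset\delta^{-1}\mathcal O^n$, since $B(\mathcal L,X_j)\subset\mathcal O$. As $\mathcal L$ has $n$ generators over $\mathcal O$, there are at most $|\operatorname{Nm}\delta|^{n^2}\le C^d$ possibilities for this coordinate module.

If two bases have the same $b$, $t$ and coordinate module, the linear map between them is an automorphism of $\mathfrak h$ preserving $\mathcal L$. Since $[\operatorname{Aut}(\mathfrak h):H]<\infty$, there are at most $C^d$ orbits.

*Step 3: the measure.* Let $h,h'\in\Omega(\mathbf X)$. The vectors $hX_i$ and $h'X_i$ have length at most $C_0$. The $hX_i$ span a parallelepiped of volume $|\delta|^{1/2}$. This is at least $C^{-d}$, because $|\operatorname{Nm}\delta|\ge1$ and the conjugates of $\delta$ are bounded. Cramer's rule gives $\|h'h^{-1}\|\le C^d$, so $\mu(\Omega(\mathbf X))\le C^d$ by (1). ∎

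### 2.2. A large elementary abelian quotient

For $j\ge1$, let $m_j=2^{j+1}n$, and let $\Gamma_j$ be the kernel of the action of $\Gamma$ on $\mathcal L/m_j\mathcal L$. Then $[\Gamma:\Gamma_j]\le m_j^{n^2d}$. The map $\gamma\mapsto(\gamma-1)/m_j$ embeds $\Gamma_j/\Gamma_{j+1}$ in the $\mathbb F_2$-vector space $M_n(\mathcal O/2\mathcal O)$.

We use a trace estimate of the kind familiar from systole bounds [BS]. Let $1\ne\gamma\in\Gamma_j$, and put $\tau=n-\operatorname{tr}\gamma\in m_j\mathcal O$. For $\sigma\ne\mathrm{id}$, the element $\gamma$ is a nontrivial isometry of $\mathfrak g_\sigma$, so $0<\sigma\tau\le2n$. Also $|\tau|\le2n\|h\gamma h^{-1}\|$ for every $h\in H$. Since $|\operatorname{Nm}\tau|\ge m_j^d$, we obtain
$$\|h\gamma h^{-1}\|\ge2^{jd}\qquad(h\in H,\ 1\ne\gamma\in\Gamma_j).\tag{3}$$

**Lemma 3.** *For some $j\ge1$, we have $\operatorname{covol}(\Gamma_{j+1})\le C^d$ and $\dim_{\mathbb F_2}\Gamma_j/\Gamma_{j+1}\ge cd$.*

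*Proof.* Let $s\ge2$ and $R=2^{sd/3}$. By (3), $H_R$ injects into $H/\Gamma_s$. So (1) gives $\operatorname{covol}(\Gamma_s)\ge c\,2^{csd}$, whereas $\operatorname{covol}(\Gamma_1)\le C^d$.

We can therefore fix $s$, independently of $d$, so that $[\Gamma_1:\Gamma_s]\ge2^d$. Then $\Gamma_j/\Gamma_{j+1}$ has dimension at least $d/s$ for some $j<s$. The covolume bound follows from Proposition 2 and $[\Gamma:\Gamma_s]\le m_s^{n^2d}$. ∎

### 2.3. Few conjugates

The next two lemmas concern arbitrary lattices. The first adapts the standard deduction of expansion from property (T), which goes back to Margulis.

**Lemma 4.** *Fix a neighbourhood $U$ of $1$ in $H$. A lattice $\Delta$ of covolume at most $x$ with $\Delta\cap U=\{1\}$ is generated by its elements of norm at most $x^C$, where $C$ may also depend on $U$.*

*Proof.* By Kazhdan's theorem [BHV], there are a compact set $Q\ni1$ and $\kappa>0$ with the following property. In any unitary representation of $H$ without nonzero invariant vectors, every vector $f$ satisfies $\max_{q\in Q}\|qf-f\|\ge\kappa\|f\|$.

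Let $Y$ be the quotient of $H$ by a discrete subgroup, and let $E\subset Y$ be compact with $\mu(E)\le\mu(Y)/2$. Take $f=1_E-\mu(E)/\mu(Y)$, where the constant is $0$ if $\mu(Y)=\infty$. This function is orthogonal to the invariant vectors of $L^2(Y)$. We have $\|f\|^2\ge\mu(E)/2$ and $\|qf-f\|^2=2\mu(qE\setminus E)$. Hence
$$\mu(QE)\ge(1+\kappa^2/4)\,\mu(E).\tag{4}$$

Fix a compact neighbourhood $W$ of $1$ with $W^{-1}W\subset U$. Choose an integer $0\le t\le C\log x$ with $(1+\kappa^2/4)^t\mu(W)>x$. Put
$$A=Q^tW,\qquad \Delta_0=\langle\Delta\cap A^{-1}A\rangle,\qquad Y=H/\Delta_0.$$
These generators of $\Delta_0$ have norm at most $x^C$.

The map $Y\to H/\Delta$ is injective on the image of $A$. So that image has measure at most $\operatorname{covol}(\Delta)\le x$. If $\Delta_0\ne\Delta$, its measure is also at most $\mu(Y)/2$. We may then apply (4) $t$ times, starting from the image of $W$, and find that the measure exceeds $x$. This contradiction shows that $\Delta_0=\Delta$. ∎

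**Lemma 5.** *Let $\Delta,\Sigma$ be lattices, with $\Delta$ generated by elements of norm at most $R$. Let $0<\eta\le1$, and suppose that no conjugate of $\Sigma$ containing $\Delta$ has an element with $0<\|\gamma-1\|<\eta$. Then the $H$-conjugates of $\Delta$ lying in $\Sigma$ form at most $C\operatorname{covol}(\Sigma)(R^2/\eta)^n$ conjugacy classes under $\Sigma$.*

*Proof.* We have $g^{-1}\Delta g\subset\Sigma$ exactly when $\Delta$ fixes $g\Sigma$. So it suffices to bound the size of the set $\Phi$ of fixed points of $\Delta$ in $H/\Sigma$.

Put $\rho=\eta/(4R^2)$, and suppose that $y,uy\in\Phi$ with $\|u-1\|\le\rho$. For each generator $s$, the element $(s^{-1}u^{-1}s)u$ fixes $y$. Both factors are within $\eta/4$ of $1$, so the product is at distance less than $\eta$ from $1$. The stabiliser of $y$ is a conjugate of $\Sigma$ containing $\Delta$, so the product equals $1$. Thus $u$ centralises $\Delta$, and $u=1$.

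Consequently, with $W=\{u:\|u-1\|\le\rho/3\}$, the action map $W\times\Phi\to H/\Sigma$ is injective. Since $\mu(W)\ge c\rho^n$, the bound follows. ∎

### 2.4. Proof of Theorem 1(i)

Take $j$ from Lemma 3, so that $\Gamma_j/\Gamma_{j+1}\cong\mathbb F_2^r$ with $r\ge cd$. This space has at least $2^{\lfloor r^2/4\rfloor}$ subspaces, namely the graphs of linear maps $\mathbb F_2^{\lfloor r/2\rfloor}\to\mathbb F_2^{\lceil r/2\rceil}$. Their preimages are normal subgroups of $\Gamma_j$ of covolume at most $C_1^d$, for a fixed $C_1\ge2$.

By (3), Lemma 4 applies to each of them with $U=\{u:\|u-1\|<1\}$. Lemma 5 then applies with $\Sigma=\Gamma_j$, $\eta=1$ and $R=C^d$. So each is $H$-conjugate to at most $C^d$ of the others. For every large $d$ that is a power of $2$, this gives
$$L_H(C_1^d)\ge2^{\lfloor r^2/4\rfloor}C^{-d}\ge2^{cd^2}.$$

Given a large $x$, take the largest such $d$ with $C_1^d\le x$. Then $d>\log x/(2\log C_1)$, and (i) follows. ∎

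## 3. The upper bound

Write $s_x(G)$ for the number of subgroups of index at most $x$ in a group $G$. For profinite groups, we count open subgroups, and generation and commutator subgroups are understood topologically.

By Kazhdan–Margulis [Ra, Ch. XI], there is a neighbourhood of $1$ in $H$ that meets some conjugate of each lattice trivially. We may therefore scale $\mu$ so that all covolumes are at least $1$. Then every lattice of covolume at most $x$ has index at most $x$ in a maximal lattice.

### 3.1. The arithmetic input

Now let $\Gamma$ be a maximal lattice of covolume at most $x$. By Margulis's arithmeticity theorem and [BP, Prop. 1.4], $\Gamma$ is the normaliser of the image $\Lambda'\subset H$ of a group
$$\Lambda=\mathbf G(k)\cap\prod_{v\text{ finite}}P_v.$$
Here $k$ is a number field of degree $d$, and $\mathbf G$ is a simply connected, absolutely almost simple $k$-group whose absolute type is determined by $H$. The $P_v\subset\mathbf G(k_v)$ are parahoric subgroups whose product is open in the finite adèlic group. Let $q_v$ be the size of the residue field at $v$. We quote three results.

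**(A) Belolipetsky** [B, Thm 1, §4.1, Cor. 6.1]. There are at most $x^{C\log x}$ conjugacy classes of such $\Gamma$. (His bound is in fact $x^{C_\varepsilon(\log x)^\varepsilon}$ for every $\varepsilon>0$.) Moreover $d\le C\log x$ and $[\Gamma:\Lambda']\le x^C$.

**(B) Prasad** [P, Thm 3.7, Prop. 2.10]. There is an extension $l/k$ of degree at most $3$, with relative discriminant of norm $D_{l/k}$, such that
$$\operatorname{covol}(\Lambda')\ge c^d\,D_{l/k}\prod_v e_v.$$
All the local factors $e_v$ exceed $1$. If $v$ is unramified in $l$ and $P_v$ is not hyperspecial, then $e_v\ge q_v^2/(q_v+1)\ge q_v^{1/3}$.

**(C) Prasad–Rapinchuk** [PR, §3.4, Thms 2 and 3]. Under CSP and MP, the profinite completion $\widehat\Lambda$ is a central extension of $\prod_vP_v$ by a finite cyclic group $Z$.

By (A), Theorem 1(ii) reduces to the uniform estimate
$$s_x(\Gamma)\le x^{C\log x}.\tag{5}$$

### 3.2. Three lemmas

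The first lemma is the key step. Its use of commutators is related to Ribet's lemma on products of perfect groups [Ri].

**Lemma 6.** *Let $P_i$ be perfect profinite groups, and suppose that every proper open subgroup of $P_i$ has index at least $q_i$. If $E$ is open in $P=\prod_iP_i$, then*
$$\prod_{i\,:\,P_i\not\subset E}q_i\le[P:E]^2.$$

*Proof.* Since $E$ contains the product of all but finitely many factors, we may assume that $P=P_1\times\dots\times P_t$. Let $A_i$ and $A_i'$ be the projections to $P_i$ of
$$E\cap(P_1\times\dots\times P_i)\qquad\text{and}\qquad E\cap(P_i\times\dots\times P_t),$$
respectively. Computing the index along the two filtrations gives
$$\prod_i[P_i:A_i]=[P:E]=\prod_i[P_i:A_i'].$$
The commutator of an element of the first intersection with an element of the second lies in $P_i$. Thus $[A_i,A_i']\subset E$. If $P_i\not\subset E$, then one of $A_i,A_i'$ is proper, because $P_i$ is perfect. In that case $[P_i:A_i][P_i:A_i']\ge q_i$. Multiply over $i$. ∎

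The other two lemmas are standard; we include the proofs.

**Lemma 7.** *There is $p_0=p_0(H)\ge3$ such that, if $P_v$ is hyperspecial and the residue characteristic exceeds $p_0$, then $P_v$ is perfect and its proper open subgroups have index at least $q=q_v$.*

*Proof.* The congruence filtration of $P_v$ has top quotient $F=\overline{\mathbf G}(\mathbb F_q)$, where $\overline{\mathbf G}$ is simply connected of the same type as $\mathbf G$. Every further layer is the adjoint module $M$ [T, §§3.4, 3.8].

In large characteristic, $F$ is quasisimple, $F$ contains a noncentral image of $\mathrm{SL}_2(\mathbb F_q)$, and $M$ is a nontrivial irreducible $\mathbb F_q[F]$-module [St]. In particular $[F,M]=M$. So the commutator subgroup of $P_v$ covers every layer, and $P_v$ is perfect.

In characteristic at least $5$, proper subgroups of $\mathrm{SL}_2(\mathbb F_q)$ have index at least $q$ (Galois; see [Hu, II.8.28]). A nontrivial action of $F$ has central kernel, so it needs at least $q$ points.

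Now let $E<P_v$ be proper and open. If $E$ does not map onto $F$, we are done. Otherwise $E$ meets some layer in a proper $F$-invariant additive subgroup $M'\subset M$. Since $[F,M]=M$, the action of $F$ on $M/M'$ is nontrivial. Hence $[P_v:E]\ge|M/M'|\ge q$. ∎

**Lemma 8.**

*(a) If $[G:K]=m$, then $s_x(G)\le s_x(K)\,(mx)^{\log m}$.*

*(b) If $K$ is pronilpotent and, for all $p$, its closed pro-$p$ subgroups are $r$-generated, then $s_x(K)\le x^{r+1}$.*

*(c) If $R$ is a $\mathbb Z_p$-algebra that is free of rank $m$ as a module, then every closed pro-$p$ subgroup of $R^\times$ is $3m$-generated.*

*Proof.* (a) A subgroup $E$ of index at most $x$ is generated by $E\cap K$ and $\lfloor\log m\rfloor$ further elements. These matter only through their cosets modulo $E\cap K$, and there are at most $mx$ such cosets.

(b) Write $m=p_1\cdots p_t$ with the $p_i$ prime. A subgroup of index $m$ is reached from $K$ by passing successively to normal subgroups of index $p_1,\dots,p_t$. There are at most $p_i^r$ choices at step $i$, hence at most $m^r$ in all. Sum over $m\le x$.

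(c) Let $E$ be such a subgroup. For $i\ge2$, consider the subspace $V_i=\{a\bmod p:1+p^ia\in E\}$ of $R/pR$. The congruence
$$(1+p^ia)^p\equiv1+p^{i+1}a\pmod{p^{i+2}}$$
shows that $V_2\subset V_3\subset\cdots$. Choose a basis of the union adapted to this chain, and lift each vector to $E$ at the first level where it appears. Powers of these at most $m$ elements span every $V_i$, so they generate $E\cap(1+p^2R)$. The remaining quotient is a $p$-group of order at most $p^{2m}$, and so is $2m$-generated. ∎

### 3.3. Proof of Theorem 1(ii)

Let $T$ be the set of finite places to which Lemma 7 does not apply. By (A), $\operatorname{covol}(\Lambda')\le x^C$ and $d\le C\log x$. So (B) gives
$$\prod_{v\in T}q_v\le(p_0!)^d\,D_{l/k}\prod_ve_v^3\le x^C.\tag{6}$$

*Reduction to finitely many places.* Let $E\le\widehat\Lambda$ have index at most $x$. Apply Lemma 6 to the intersection of $EZ/Z$ with $\prod_{v\notin T}P_v$. We obtain a finite set $S\supset T$ such that
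$$\prod_{v\in S\setminus T}q_v\le x^2,\qquad EZ/Z\supset\prod_{v\notin S}P_v.$$
The set $S\setminus T$ has at most $2\log x$ members, chosen among at most $dx^2$ places. So there are at most $x^{C\log x}$ possibilities for $S$. Fix one.

Let $Y\subset\widehat\Lambda$ be the preimage of $\prod_{v\notin S}P_v$. Since $Y\subset EZ$ and $Z$ is central, $E$ contains $[Y,Y]$. It therefore suffices to count subgroups of $G_S=\widehat\Lambda/[Y,Y]$. Since $Y/Z$ is perfect, $Y=[Y,Y]Z$. Hence $G_S$ is a central extension of $\prod_{v\in S}P_v$ by a finite cyclic group.

*Counting in $G_S$.* The group $\mathbf G$ splits over an extension of $k$ of bounded degree, so it has a faithful $k$-representation of dimension $N\le C$. Each compact group $P_v$ then embeds in $\mathrm{GL}_N(\mathcal O_v)$. Let $K_v\subset P_v$ be the kernel of reduction to $\mathrm{GL}_N(\mathbb F_{q_v})$. It is a pro-$p$ group, where $v\mid p$.

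Let $K\subset G_S$ be the preimage of $\prod_{v\in S}K_v$. By (6) and the choice of $S$,
$$[G_S:K]\le\prod_{v\in S}q_v^{N^2}\le x^C.$$
The group $K$ is pronilpotent, being a central extension of a pronilpotent group. Apply Lemma 8(c) to $R=\prod_{v\mid p}M_N(\mathcal O_v)$, which has rank $N^2d$. Allowing one more generator for the cyclic kernel, every closed pro-$p$ subgroup of $K$ is $(3N^2d+1)$-generated. Lemma 8(a) and (b) now give
$$s_x(G_S)\le x^{3N^2d+2}\cdot x^{C\log x}\le x^{C\log x}.$$

Summing over $S$, we get $s_x(\Lambda')\le s_x(\widehat\Lambda)\le x^{C\log x}$. Since $[\Gamma:\Lambda']\le x^C$, Lemma 8(a) yields (5). ∎

## 4. Two complements

### 4.1. Groups with centre

Let $\widetilde H$ be a connected covering group of $H$. Its centre $A$ is finitely generated. Normalise the Haar measures compatibly. Taking preimages gives $L_{\widetilde H}(x)\ge L_H(x)$, which proves (i) for $\widetilde H$.

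A lattice $\Delta\subset\widetilde H$ of covolume at most $x$ projects to a lattice $\overline\Delta\subset H$ [Ra, Ch. V]. With $A_0=A\cap\Delta$, we have $[A:A_0]\operatorname{covol}(\overline\Delta)\le x$. There are at most $x^C$ choices of $A_0$. Given $A_0$ and $\overline\Delta$, there are at most $|\operatorname{Hom}(\overline\Delta,A/A_0)|$ choices of $\Delta$.

By (5), applied with $x^2$ in place of $x$, these homomorphisms have at most $x^{C\log x}$ kernels. Each kernel occurs at most $x^{\log x}$ times, since a group of order at most $x$ has at most $\log x$ generators. This proves (ii) for $\widetilde H$.

### 4.2. Conjugate sublattices

The following statement is not needed for Theorem 1. It is Conjecture 5.1 of [BL] for the centre-free groups considered here.

**Theorem 9.** *Let $\Delta\le\Sigma$ be lattices in $H$ with $\operatorname{covol}(\Delta)\le x$. Then at most $x^C$ subgroups of $\Sigma$ are $H$-conjugate to $\Delta$.*

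*Proof.* By Kazhdan–Margulis and Lemma 4, we may conjugate both groups so that $\Delta$ is generated by its elements of norm at most $R=x^C$. Each $\Sigma$-conjugacy class in question has at most $[\Sigma:\Delta]\le x$ members. So it suffices to verify the hypothesis of Lemma 5 with $\eta=cR^{-2n}$, for a small $c<1/8$.

Suppose that a discrete group containing $\Delta$ has an element $\gamma$ with $0<\varepsilon=\|\gamma-1\|<\eta$. Choose it with $\varepsilon$ minimal. Let $w$ be a word of length at most $n$ in the generators, and put $\gamma'=w\gamma w^{-1}$. Then $\|\gamma'-1\|<c$, so
$$\|\gamma^{-1}\gamma'^{-1}\gamma\gamma'-1\|\le4\|\gamma\gamma'-\gamma'\gamma\|\le8c\varepsilon<\varepsilon.$$
By minimality, $\gamma$ and $\gamma'$ commute. Writing $\gamma=\exp(\operatorname{ad}X)$ with $X$ small and taking matrix logarithms, we get $[X,wX]=0$.

The span of the vectors $wX$ grows strictly with the allowed length of $w$ until it is $\Delta$-invariant. By irreducibility, it equals $\mathfrak h$ at length $n$. So $X$ is central, whence $X=0$, a contradiction. ∎

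## References

- [B] M. Belolipetsky, *Counting maximal arithmetic subgroups*, with an appendix by J. Ellenberg and A. Venkatesh, Duke Math. J. 140 (2007), 1–33.
- [BL] M. Belolipetsky, A. Lubotzky, *Manifolds counting and class field towers*, Adv. Math. 229 (2012); arXiv:0905.1841.
- [BL2] M. Belolipetsky, A. Lubotzky, *Counting non-uniform lattices*, Israel J. Math. 232 (2019); arXiv:1706.02180.
- [BGLM] M. Burger, T. Gelander, A. Lubotzky, S. Mozes, *Counting hyperbolic manifolds*, Geom. Funct. Anal. 12 (2002), 1161–1173.
- [BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.
- [Bo] A. Borel, *Compact Clifford–Klein forms of symmetric spaces*, Topology 2 (1963), 111–122.
- [BP] A. Borel, G. Prasad, *Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups*, Publ. Math. IHÉS 69 (1989), 119–171.
- [BS] P. Buser, P. Sarnak, *On the period matrix of a Riemann surface of large genus*, Invent. Math. 117 (1994), 27–56.
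- [GLNP] D. Goldfeld, A. Lubotzky, N. Nikolov, L. Pyber, *Counting primes, groups and manifolds*, Proc. Natl. Acad. Sci. USA 101 (2004); arXiv:math/0406163.
- [GS] E. Golod, I. Shafarevich, *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261–272. See also P. Roquette, Ch. IX of Cassels–Fröhlich, *Algebraic Number Theory*.
- [Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.
- [LS] A. Lubotzky, R. Slutsky, *On the asymptotic number of generators of high rank arithmetic lattices*, arXiv:2101.07227.
- [O] OpenAI, *The Margulis–Platonov conjecture over number fields*, preprint, September 2026.
- [P] G. Prasad, *Volumes of S-arithmetic quotients of semi-simple groups*, Publ. Math. IHÉS 69 (1989), 91–117.
- [PR] G. Prasad, A. Rapinchuk, *Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre*, in Collected Papers of John Milnor V, AMS, 2010; arXiv:0809.1622.
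- [Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.
- [Ri] K. Ribet, *On ℓ-adic representations attached to modular forms*, Invent. Math. 28 (1975), 245–275.
- [SG] A. Salehi Golsefidy, *Counting lattices in simple Lie groups: the positive characteristic case*, arXiv:1109.6427.
- [St] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.
- [T] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, part 1 (1979), 29–69.
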